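\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\conv}{\operatorname{conv}}

\title{Bottleneck Steiner Tree has a Sharp Parameterized\\ Approximation Threshold in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bottleneck Steiner Tree problem asks to connect $n$ points of $\R^d$ by a tree with at most $k$ additional points, so that the longest edge is as short as possible. Bandyapadhyay et al.\ [SODA 2024] showed that it is fixed-parameter tractable (FPT) in the plane. We determine how well it can be approximated in parameterized time when the dimension is part of the input. In Euclidean space the threshold is $\sqrt2$. A $(\sqrt2+\varepsilon)$-approximation can be computed in $2^{O(k/\varepsilon)}(nd)^{O(1)}$ time, the dependence on $k/\varepsilon$ is optimal under the Exponential Time Hypothesis (ETH), and no FPT algorithm achieves ratio $\sqrt2$ unless $\mathsf{FPT}=\mathsf{W[1]}$. The best previous ratio was $2$. More generally, for every efficiently computable norm, the threshold for single-exponential time is, under ETH, the finite Kottman constant of the space. For $\ell_p$ it equals $\max\{2^{1/p},2^{1-1/p}\}$. In the Euclidean case we also show that, at a loss of $1+\varepsilon$ and with no extra Steiner point, every Steiner point can be taken to be a convex combination of $O_\varepsilon(1)$ terminals.
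\end{abstract}

\section{Introduction}
Let $P$ be a finite set of points in a normed space, called \emph{terminals}. A \emph{Steiner tree} on $P$ is a tree whose nodes are the terminals and finitely many further points, called \emph{Steiner points}. Its \emph{bottleneck} is the length of its longest edge. If the Steiner points are relays in a wireless network, the bottleneck is the transmission range that the network needs. Minimizing it under a budget on the relays is the \emph{Bottleneck Steiner Tree} (BST) problem.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textsc{Bottleneck Steiner Tree}\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A set $P$ of $n\ge2$ rational points in $(\R^d,\norm{\cdot})$ and an integer $k\ge1$.\\
\textbf{Output:} A Steiner tree on $P$ with at most $k$ Steiner points and minimum bottleneck.
\end{tcolorbox}

\noindent
We denote the optimum by $\lambda^*$. An \emph{$\alpha$-approximation} is a Steiner tree with at most $k$ Steiner points and bottleneck at most $\alpha\lambda^*$. In particular, it may not exceed the budget.

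Almost everything known about BST concerns the plane. Wang and Du~\cite{WD} proved that Euclidean BST is NP-hard to approximate within any factor below $\sqrt2$, and gave a $2$-approximation. Ratios of about $1.866$ and $\sqrt3$ were obtained in~\cite{WL} and~\cite{DWX}. Bae et al.~\cite{BCLT} solved the planar problem exactly in $n^{O(k)}$ time, and showed that it is FPT in the $\ell_1$ and $\ell_\infty$ norms. Bandyapadhyay, Lochet, Lokshtanov, Saurabh and Xue~\cite{BLLSX} then gave a $k^{O(k)}n^{O(1)}$-time algorithm for the Euclidean plane and for other normed planes.

These exact algorithms use planarity throughout. For higher dimensions, integer programming formulations have recently been proposed~\cite{BFMP}. In fixed dimension, one can also approximate the optimum by restricting the Steiner points to a grid. When the dimension is unbounded, the best ratio we know of, even in FPT time, is the factor $2$ obtained by subdividing a minimum spanning tree as in~\cite{WD}. That argument uses only the triangle inequality. Since Steiner Tree in graphs is $\mathsf{W[2]}$-hard parameterized by the number of Steiner vertices~\cite{Cygan}, the planar results must come from the geometry, and they suggest the following question.

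\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textbf{Question:} Which geometric property makes \textsc{Bottleneck Steiner Tree} tractable, and how much of the tractability remains when the dimension and the norm are arbitrary?
\end{tcolorbox}

We answer this question for approximation algorithms. Let $X$ be the space of finitely supported real sequences equipped with some norm, and identify $\R^d$ with the span of the first $d$ coordinates. We call $X$ \emph{effective} if the norm of a rational vector can be computed to any number of significant bits in polynomial time, and the norm on $\R^d$ is within a factor $2^{d^{O(1)}}$ of the maximum norm. Let $A_X(\beta)$ be the supremum of the sizes of subsets of the unit ball whose pairwise distances all exceed $\beta$. The \emph{finite Kottman constant} of $X$ (see~\cite{Kottman,CP}) is
\[
\kappa(X)=\inf\{\beta: A_X(\beta)<\infty\}.
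\]
It is at most $2$, and it is at least $\sqrt2$ by Dvoretzky's theorem. Throughout, our running times omit factors polynomial in the bit length of the input.

\begin{theorem}\label{thm:norm}
Let $X$ be an effective normed space and fix $\alpha\ge1$. If $\alpha>\kappa(X)$, then BST in $X$ has an $\alpha$-approximation algorithm with running time $2^{O(k)}(nd)^{O(1)}$. If $\alpha<\kappa(X)$, then it has no such algorithm unless ETH fails.
\end{theorem}

\noindent
For the $\ell_p$ norms, the lower bound rules out every FPT running time, even with a larger budget. Write $\kappa_p=\max\{2^{1/p},2^{1-1/p}\}$.

\begin{theorem}\label{thm:lp}
Let $p\ge1$ be rational or $\infty$. In $\ell_p$, BST has an $\alpha$-approximation algorithm with running time $2^{O(k)}(nd)^{O(1)}$ for every $\alpha>\kappa_p$. Let $1\le\alpha<\kappa_p$, or let $p=2$ and $\alpha=\sqrt2$, and let $g$ be any computable function. Unless $\mathsf{FPT}=\mathsf{W[1]}$, no FPT algorithm finds a Steiner tree with at most $g(k)$ Steiner points and bottleneck at most $\alpha\lambda^*$.
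\end{theorem}

\noindent
In Euclidean space we also determine the exponent of the running time. Let $A(d,\alpha)$ be the maximum number of points in the Euclidean unit ball of $\R^d$ whose pairwise distances exceed $\alpha$.

\begin{theorem}\label{thm:euclid}
There is an absolute constant $c>0$ such that the following hold for Euclidean BST.
\begin{enumerate}
\item[(a)] For every $\alpha>1$, given an integer $A\ge A(d,\alpha)$, an $\alpha$-approximation can be computed in $3^{Ak}(ndk)^{O(1)}$ time. The degree of the polynomial depends only on $\alpha$, and it is an absolute constant when $\alpha\ge\sqrt2$.
\item[(b)] Fix $d\ge3$ and $1<\alpha<\sqrt{8/3}$. Unless ETH fails, no $\alpha$-approximation algorithm in $\R^d$ runs in $2^{cA(d,\alpha)k}n^{O(1)}$ time.
\end{enumerate}
In particular, a $(\sqrt2+\varepsilon)$-approximation can be computed in $3^{\lceil1/\varepsilon\rceil k}(ndk)^{O(1)}$ time in any dimension. For $0<\varepsilon<1/6$, it cannot be computed in $2^{ck/(2\varepsilon)}(nd)^{O(1)}$ time unless ETH fails.
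\end{theorem}

\noindent
The optimal exponent is thus the size of a spherical code. Its behavior explains the threshold: $A(d,\alpha)$ is exponential in $d$ for fixed $1<\alpha<\sqrt2$, equals $d+1$ at $\alpha=\sqrt2$, and is bounded for $\alpha>\sqrt2$~\cite{Rankin}.

The main difficulty in the algorithms is to find polynomially many candidate positions for the Steiner points. A grid is too large in high dimension. Cutting an optimal tree into pieces of constant size, which is the usual remedy for the min-sum objective, needs additional Steiner points, and we have none to spare. We show that the parts of the tree far from the terminals can be shortened enough to pay for cutting them. The remaining parts are not cut at all, and we position them by averaging overlapping local solutions. In Euclidean space this gives a dimension-free statement that may be useful elsewhere.

\begin{theorem}\label{thm:coreset}
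For every $\varepsilon>0$ there is an integer $C$ such that every instance of Euclidean BST, in any dimension, has a $(1+\varepsilon)$-approximation in which each Steiner point is a convex combination of at most $C$ terminals, with coefficients that are multiples of $\frac1{C(k+1)}$.
\end{theorem}

\noindent
Our results concern parameterized time. They do not close the gap between the polynomial-time upper and lower bounds in the plane, and the constants in our polynomial factors are very large.

\subsection{Related work on few Steiner points and high dimensions}
Two neighboring problems have no threshold of this kind. Min-sum Steiner Tree has an efficient approximation scheme parameterized by the number of Steiner vertices~\cite{Dvorak}, and Euclidean $k$-center has an FPT approximation scheme in any dimension~\cite{BHI}. For min-sum Steiner trees in $\ell_p$, Fleischmann, Gavva and Karthik~\cite{FGK} construct a polynomial set of candidate points by solving all subinstances of constant size. Their construction rests on the theorem of Borchers and Du~\cite{BD}, and we treat the far parts of the tree in the same way.

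Packing numbers of the unit ball also govern the approximation ratios of Cohen and Nutov~\cite{CN}, for the problem in which the bottleneck is fixed and the number of Steiner points is minimized. The observation that short edges group the terminals into $O(k)$ components comes from the planar algorithms~\cite{BCLT,BLLSX}. Our lower bounds use chains of terminals as wires, as in the planar reduction of Wang and Du~\cite{WD}.

\section{Reducing to a set of candidate points}\label{sec:reduce}
We first show that it suffices to find a good set of candidate positions. For a finite set $V$ and $\tau>0$, let $G_\tau(V)$ be the graph on $V$ in which two points are adjacent if their distance is at most $\tau$.

\begin{lemma}\label{lem:components}
Let $\beta\ge1$, and suppose that any $A+1$ points in the unit ball of $\R^d$ include two at distance at most $\beta$. Then $G_{\beta\lambda^*}(P)$ has at most $Ak$ connected components.
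\end{lemma}
\begin{proof}
Assume that there are at least two components, and fix an optimal tree. No edge of this tree joins terminals of different components, so every component contains a neighbor of a Steiner point. The neighbors of one Steiner point lie in a ball of radius $\lambda^*$, and terminals in different components are more than $\beta\lambda^*$ apart. Hence each Steiner point has neighbors in at most $A$ components.
\end{proof}

\begin{lemma}\label{lem:dw}
Let $G$ be a graph on $P\cup Q$ such that $G[P]$ has $K$ components. In $3^K|P\cup Q|^{O(1)}$ time, one can find a subtree of $G$ that contains $P$ and as few other vertices as possible, or report that there is none.
\end{lemma}
\begin{proof}
Contract each component of $G[P]$ to a vertex. A tree containing these $K$ vertices and $j$ others has $K+j-1$ edges. So we need a Steiner tree with the fewest edges for $K$ terminals, which the Dreyfus--Wagner algorithm~\cite{DW} finds in the stated time.
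\end{proof}

For $\ell_p$, the packing number in Lemma~\ref{lem:components} is bounded by a classical inequality (see~\cite{WW}). We include the short proof.

\begin{lemma}\label{lem:packing}
Let $1\le p<\infty$ and $\beta>\kappa_p$. If $m$ points in the unit ball of $\ell_p$ have pairwise distances greater than $\beta$, then $m<\beta^p/(\beta^p-\kappa_p^p)$.
\end{lemma}
\begin{proof}
There is a map $\psi$ from $\R$ to a Hilbert space such that
\[
\norm{\psi(a)}^2=|a|^p\qquad\text{and}\qquad |a-b|^p\le\tfrac12\kappa_p^p\norm{\psi(a)-\psi(b)}^2 .
\]
For $p\le2$, take Schoenberg's isometric embedding of the metric $|a-b|^{p/2}$~\cite{Schoenberg}, with $\psi(0)=0$. For $p\ge2$, take $\psi(a)=\operatorname{sign}(a)|a|^{p/2}$, which satisfies $|\psi(a)-\psi(b)|\ge2^{1-p/2}|a-b|^{p/2}$.

Any $m$ vectors in a Hilbert space satisfy $\sum_{i,j}\norm{z_i-z_j}^2\le2m\sum_i\norm{z_i}^2$. Applying this in each coordinate of the given points $x_1,\dots,x_m$ yields $\sum_{i,j}\norm{x_i-x_j}_p^p\le\kappa_p^pm^2$. For $m\ge2$, the left side exceeds $m(m-1)\beta^p$, which gives the bound. The case $m=1$ is trivial.
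\end{proof}

\section{The main algorithm}\label{sec:main}
By Section~\ref{sec:reduce}, our task is to compute polynomially many points among which a near-optimal solution can be found. We obtain them by transforming an optimal tree, and we use the following terminology for the intermediate objects.

A \emph{$\mu$-tree} is a tree in which each node $v$ has a position $x_v\in\R^d$, and adjacent nodes are at distance at most $\mu$. Each node is either a terminal, positioned at its point of $P$, or a \emph{Steiner node}. Distinct nodes may have the same position. A family of $\mu$-trees is \emph{feasible} if it has at most $k$ Steiner nodes in total, and gluing its trees at their common terminals gives a connected graph that contains all of $P$. If we identify nodes with equal positions and take a spanning tree, a feasible family gives a solution with bottleneck at most $\mu$.

A rooted $\mu$-tree is \emph{standard} if it contains all terminals and at most $k$ Steiner nodes, and its root and all its childless nodes are terminals. An optimal solution becomes a standard $\lambda^*$-tree once we repeatedly delete Steiner leaves and choose a root. In a rooted tree, let $\rho(v)$ be the number of edges from $v$ to the nearest terminal among its descendants, where $v$ counts as its own descendant.

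\subsection{Decomposing an optimal tree}
Call a rooted tree \emph{$L$-shallow} if $\rho(v)\le L$ for all its nodes. Call a tree \emph{$r$-small} if its terminals are exactly its leaves and there are at most $r$ of them. The following key lemma holds in every norm.

\begin{lemma}\label{lem:key}
For every integer $D\ge2$ there are integers $L$ and $r$ with the following property. If there is a standard $\mu$-tree $T$, then there is a feasible family of $(1+2/D)\mu$-trees, each of which is $L$-shallow or $r$-small. Moreover, if every node of $T$ has at most $\Delta$ children, then every node of the shallow trees has at most $\Delta^2$ children.
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lem:key}}
Let $f$ be the number of nodes $v$ of $T$ with $\rho(v)\ge D$. We first save $f/D$ Steiner nodes by stretching the edges slightly, and then spend the savings on cutting the tree.

\begin{observation}\label{obs:save}
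There is a standard $(1+2/D)\mu$-tree $T'$ that has at most $k-f/D$ Steiner nodes and at most $f$ nodes with $\rho\ge D$. Each of its nodes has at most $\Delta^2$ children.
\end{observation}
\begin{proof}
Group the $f$ nodes by their depth modulo $D$, and let $W$ be a largest group, so that $|W|\ge f/D$. For $w\in W$ with parent $w'$, move every descendant of $w$ that lies $j$ edges below $w$, for $0\le j<D$, by the vector
\[
(1-j/D)(x_{w'}-x_w).
\]
No terminal moves, because $\rho(w)\ge D$. No node moves twice, because the depths of the nodes in $W$ are congruent modulo $D$.

Consider an edge from a node $v$ to its child $u$. If $u\notin W$, then the displacements of $u$ and $v$ differ by a vector of norm at most $\mu/D$, so the edge now has length at most $(1+1/D)\mu$. If $u\in W$, then $u$ has moved to the old position of $v$. The node $v$ has either stayed in place or moved with $j=D-1$, so this edge now has length at most $\mu/D$.

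Delete each $w\in W$ and attach its children to its parent. That parent is not in $W$, since $D\ge2$. In the resulting tree $T'$, all edges have length at most $(1+2/D)\mu$, and every node has at most $\Delta^2$ children. The tree is standard, it has $|W|$ fewer Steiner nodes than $T$, and $\rho$ has not increased at any node.
\end{proof}

From now on, $\rho$ refers to $T'$. Let $h_\ell$ be the number of nodes with $\rho=\ell$, and let $L$ be the least integer with $\sum_{\ell=D}^L1/\ell\ge4D$.

\begin{observation}\label{obs:level}
Some $\ell\in\{D,\dots,L\}$ satisfies $\ell h_\ell\le f/(4D)$.
\end{observation}
\begin{proof}
Otherwise $f\ge\sum_{\ell=D}^Lh_\ell>\frac f{4D}\sum_{\ell=D}^L\frac1\ell\ge f$.
\end{proof}

Fix such an $\ell$, and call a node \emph{far} if $\rho>\ell$. There are at most $f$ far nodes, and all are Steiner nodes. For a node $u$ that is not far, fix a path of $\rho(u)$ edges from $u$ down to a terminal $t(u)$. Since $\rho$ decreases along this path, it contains no far node. Hence deleting the far nodes from $T'$ leaves a forest of $L$-shallow trees that contains all terminals. These trees are the shallow members of our family. To replace the far nodes, we use the following form of the Borchers--Du theorem.

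\begin{fact}[\cite{BD}]\label{fact:bd}
Let $s\ge1$ be an integer, and let a tree with $E$ edges be given whose terminals are exactly its leaves. Then it has a collection of $2^s$-small subtrees, possibly overlapping, whose terminal sets form a connected hypergraph on all its terminals, and whose numbers of edges sum to at most $(1+1/s)E$.
\end{fact}

\noindent
This is the bound on the $2^s$-Steiner ratio applied to the path metric of the tree, with each full component replaced by the subtree that spans its terminals.

Let $Z$ be a connected component of the subgraph of $T'$ induced by the far nodes. Its neighbors in $T'$ are the parent of its topmost node, and one or more children of nodes of $Z$. Each such child has $\rho=\ell$, because $\rho$ drops by at most one from a node to its child. Summed over all $Z$, there are thus at most $h_\ell$ neighbors of the second kind. There are also at most $h_\ell$ components, and so at most $2h_\ell$ pairs consisting of a component and one of its neighbors.

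Form a tree $T_Z$ from $Z$ as follows. For each neighbor $u$ of $Z$, take a fresh copy of the path from $u$ to $t(u)$, and attach it to $Z$ in place of $u$. Copied Steiner nodes keep their positions, and the terminal $t(u)$ is not duplicated. These paths avoid $Z$ and lie in different components of $T'-Z$, so the terminals $t(u)$ are distinct and are exactly the leaves of $T_Z$. Each $u$ is connected to $t(u)$ in the shallow forest. Therefore the shallow trees and the trees $T_Z$ together connect all terminals.

The copies add at most $2\ell h_\ell\le f/(2D)$ Steiner nodes in total. If $E_Z$ is the number of edges of $T_Z$, then
\[
\sum_ZE_Z\le f+2(\ell+1)h_\ell\le f+4\ell h_\ell\le2f .
\]
Now apply Fact~\ref{fact:bd} to each $T_Z$ with $s=4D$, and replace $T_Z$ by copies of the resulting subtrees that share no Steiner nodes. These are $r$-small for $r=2^{4D}$, and connectivity is preserved.

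It remains to count the Steiner nodes. A tree with $e$ edges and $q$ terminals has $e-(q-1)$ Steiner nodes. Suppose that $T_Z$ has $q_Z$ terminals. Since the hypergraph in Fact~\ref{fact:bd} is connected, the values $q-1$ of the subtrees sum to at least $q_Z-1$. So the subtrees have at most $(1+1/s)E_Z-(q_Z-1)$ Steiner nodes, which is $E_Z/s$ more than $T_Z$ has. Over all $Z$, this adds at most $2f/s=f/(2D)$ Steiner nodes. The family therefore has at most
\[
\Bigl(k-\frac fD\Bigr)+\frac f{2D}+\frac f{2D}=k
\]
Steiner nodes. Each of its edges is a copy of an edge of $T'$. This proves Lemma~\ref{lem:key}.\qed

\subsection{Candidates in an arbitrary norm}\label{sec:general}
A shallow tree can be arbitrarily large, but if its degrees are bounded, then it can be covered by overlapping pieces of constant size. We begin by bounding the degrees. Throughout this subsection, $X$ is effective, $\beta\ge1$, and $A=A_X(\beta)$ is finite.

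\begin{lemma}\label{lem:degree}
If there is a standard $\lambda$-tree, then there is a standard $\beta\lambda$-tree in which every node has at most $A+1$ children.
\end{lemma}
\begin{proof}
For each node $v$, partition its children into as few sequences as possible, so that consecutive members of a sequence are at distance at most $\beta\lambda$. There are at most $A$ sequences. Otherwise, since their first members lie in a ball of radius $\lambda$, two first members would be within distance $\beta\lambda$, and we could join the two sequences there.

Keep the first member of each sequence as a child of $v$, and make every other member a child of its predecessor. Doing this for all $v$ gives a tree with the same root. Each node keeps at most $A$ of its children and gains at most one. A node that had a child still has one, so the tree is standard.
\end{proof}

\begin{lemma}\label{lem:candidates}
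Fix an integer $D\ge2$ and put $\delta=1/D$. Given $P$, $k$ and $\lambda$, one can compute in $(ndk)^{O(1)}$ time a set $Q$ with the following property. If $\lambda\ge\lambda^*$, then there is a solution with bottleneck at most $(1+\delta)^4\beta\lambda$ whose Steiner points all belong to $Q$.
\end{lemma}
\begin{proof}
Let $L$ and $r$ be given by Lemma~\ref{lem:key}, and set
\[
\mu=(1+\delta)^2\beta\lambda,\qquad \Delta=(A+1)^2,\qquad H=2LD,\qquad C=\max\{2r,\Delta^{2H+L+1}\}.
\]
A \emph{template} is a tree with at most $C$ nodes, in which one or more nodes are labeled by terminals and each edge has an integer weight between $1$ and $k+1$. A \emph{$\mu$-placement} assigns positions to its nodes so that labeled nodes lie at their terminals, and each edge has length at most $\mu$ times its weight.

Up to isomorphism there are $(nk)^{O(1)}$ templates. For each template, the largest ratio of length to weight is a convex function of the positions of the unlabeled nodes. We minimize it up to an additive error of $\delta\mu$ by the ellipsoid method~\cite{GLS}, and call the result the \emph{canonical placement}. If a $\mu$-placement exists, then the canonical one is a $\mu'$-placement for $\mu'=(1+\delta)\mu$. Let $Q$ consist of all points
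\[
(1-i/j)\,y+(i/j)\,y',
\]
where $y,y'$ are node positions in canonical placements, and $i,j$ are integers with $0\le i\le j$ and $1\le j\le\max\{H,k+1\}$.

Suppose that $\lambda\ge\lambda^*$. By Lemmas~\ref{lem:degree} and~\ref{lem:key}, there is a feasible family of $\mu$-trees, each of which is $r$-small, or $L$-shallow with at most $\Delta$ children per node. We move the Steiner nodes of each tree to points of $Q$.

In a small tree, replace each maximal path whose interior nodes have degree two by one edge, weighted by the number of edges of the path. This gives a template that has a $\mu$-placement. Use its canonical placement, and space the suppressed nodes evenly along the edges. They lie in $Q$, and every edge has length at most $\mu'$.

Now consider a shallow tree. For a node $a$ whose depth is a multiple of $H$, let the \emph{window} of $a$ be the subtree of descendants at most $2H+L$ edges below $a$. With unit weights, it is a template that has a $\mu$-placement. Let $\varphi_a$ be its canonical placement. Take a node $u$ at depth $qH+j$, where $0\le j<H$. Let $a$ be its ancestor at depth $qH$, and let $b$ be its ancestor at depth $\max\{q-1,0\}H$. Move $u$ to
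\begin{equation}\label{eq:blend}
y_u=(1-j/H)\,\varphi_b(u)+(j/H)\,\varphi_a(u)\in Q .
\end{equation}
This fixes every terminal.

Let $v$ be a child of $u$. Then $y_v$ is given by~\eqref{eq:blend} with the same $a$ and $b$, and with $j+1$ in place of $j$. This holds also when $j+1=H$, since both expressions then equal $\varphi_a(v)$. Writing $\theta=(j+1)/H$, we obtain
\[
y_v-y_u=(1-\theta)\bigl(\varphi_b(v)-\varphi_b(u)\bigr)+\theta\bigl(\varphi_a(v)-\varphi_a(u)\bigr)+\frac{\varphi_a(u)-\varphi_b(u)}H .
\]
The first two terms together have norm at most $\mu'$. The path from $u$ to its nearest terminal descendant has at most $L$ edges and lies in both windows. So $\varphi_a(u)$ and $\varphi_b(u)$ are both within $L\mu'$ of that terminal, and the last term has norm at most $2L\mu'/H=\delta\mu'$. Every edge therefore has length at most $(1+\delta)\mu'=(1+\delta)^4\beta\lambda$.
\end{proof}

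\subsection{Candidates in Euclidean space}\label{sec:euclid}
Lemma~\ref{lem:degree} loses a factor $\beta$, and it makes the degree of the polynomial depend on $A$. In Euclidean space we can avoid both effects by using projections. Let $\Pi_K(x)$ be the point of a compact convex set $K$ nearest to $x$. We use two standard facts: $\Pi_K$ is $1$-Lipschitz, and
\begin{equation}\label{eq:pyth}
\norm{z-\Pi_K(x)}^2\le\norm{z-x}^2-\norm{\Pi_K(x)-x}^2\qquad\text{for all }z\in K .
\end{equation}

\begin{lemma}\label{lem:shallow}
For all $L$ and $\delta>0$ there is an integer $N$ with the following property. In every Euclidean $L$-shallow $\mu$-tree, each Steiner node can be moved to an average of $N$ terminals, with repetitions allowed, so that the result is a $(1+\delta)\mu$-tree.
\end{lemma}
\begin{proof}
Scale so that $\mu=1$. For a node $u$, let $K_u(R)$ be the convex hull of the terminals within distance $R$ of $x_u$. It is nonempty for $R\ge L$. Put $M=\lceil(6L/\delta)^2\rceil$ and
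\[
y_u=\frac1M\sum_{R=L+1}^{L+M}\Pi_{K_u(R)}(x_u).
\]
If $u$ is a terminal, then $y_u=x_u$.

Consider an edge $uv$. Let $F(R)$ be the squared distance from $x_v$ to $K_v(R)$. The function $F$ is nonincreasing, and $F(L)\le L^2$. For $R\ge L+1$ we have
\[
K_v(R-1)\subseteq K_u(R)\subseteq K_v(R+1).
\]
So the points $\Pi_{K_u(R)}(x_v)$ and $\Pi_{K_v(R)}(x_v)$ both lie in $K_v(R+1)$, and both have squared distance at most $F(R-1)$ from $x_v$. By~\eqref{eq:pyth}, each is within $\sqrt{F(R-1)-F(R+1)}$ of $\Pi_{K_v(R+1)}(x_v)$. Since $\Pi_{K_u(R)}$ is $1$-Lipschitz,
\[
\norm{\Pi_{K_u(R)}(x_u)-\Pi_{K_v(R)}(x_v)}\le1+2\sqrt{F(R-1)-F(R+1)} .
\]
The differences $F(R-1)-F(R+1)$ telescope to at most $2L^2$. Averaging over $R$ and applying the Cauchy--Schwarz inequality gives
\[
\norm{y_u-y_v}\le1+2\sqrt{2L^2/M}\le1+\delta/2 .
\]

We finish with Maurey's sampling argument~\cite{Pisier}. The point $y_u$ is a convex combination of terminals within distance $L+M$ of $x_u$. Draw $N=\lceil(4(L+M)/\delta)^2\rceil$ terminals independently according to its coefficients. The expected squared distance from their average to $y_u$ is at most $(L+M)^2/N$, so some such average is within $\delta/4$ of $y_u$. Move each Steiner node $u$ to such an average.
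\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coreset}]
Choose $D\ge2$ such that $\delta=1/D$ satisfies $(1+2\delta)(1+\delta)\le1+\varepsilon$. Lemma~\ref{lem:key} gives a feasible family of $L$-shallow and $r$-small $\mu$-trees, with $\mu=(1+2\delta)\lambda^*$. Apply Lemma~\ref{lem:shallow} to the shallow trees, and let $C=2rDN$.

In each small tree, project all nodes onto the convex hull of its at most $r$ terminals. This fixes the terminals and lengthens no edge. The hull has diameter at most $(k+1)\mu$. For each Steiner node, round all but one of its coefficients down to multiples of $\frac1{C(k+1)}$, and let the last coefficient take the remainder. The node moves by at most $r\mu/C\le\delta\mu/2$.

All edges now have length at most $(1+\delta)\mu\le(1+\varepsilon)\lambda^*$. Since $N$ divides $C$, all Steiner nodes have the required form.
\end{proof}

\subsection{Putting everything together}
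\begin{proof}[Proof of the algorithmic parts of Theorems~\ref{thm:norm} and~\ref{thm:lp}]
Choose $\beta$ with $\kappa(X)<\beta<\alpha$, so that $A=A_X(\beta)$ is finite. Choose $D\ge2$ such that $\delta=1/D$ satisfies $(1+\delta)^6\beta\le\alpha$.

Let $b$ be the length of the longest edge of a minimum spanning tree of $P$. Then $\lambda^*\le b$. Removing this edge splits $P$ into two parts at distance $b$, and any solution joins them by a path of at most $k+1$ edges. Hence $\lambda^*\ge b/(k+1)$. So we can list $O(D\log(k+1))$ values $\lambda$, one of which satisfies $\lambda^*\le\lambda\le(1+\delta)\lambda^*$.

For each listed $\lambda$, compute $Q$ by Lemma~\ref{lem:candidates}, and let $\tau=(1+\delta)^4\beta\lambda$. Using approximate distances, compute a graph $G$ with
\[
G_\tau(P\cup Q)\subseteq G\subseteq G_{(1+\delta)\tau}(P\cup Q).
\]
If $G[P]$ has at most $Ak$ components, run the algorithm of Lemma~\ref{lem:dw}, and accept $\lambda$ if it finds a tree with at most $k$ Steiner points. By Lemmas~\ref{lem:components} and~\ref{lem:candidates}, every listed $\lambda\ge\lambda^*$ is accepted. The tree found for the smallest accepted value has bottleneck at most $(1+\delta)^6\beta\lambda^*\le\alpha\lambda^*$. The total time is $3^{Ak}(ndk)^{O(1)}$.

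The space $\ell_p$ is effective, and $\kappa(\ell_p)\le\kappa_p$ by Lemma~\ref{lem:packing}; for $p=\infty$ this inequality is trivial. This gives the algorithm in Theorem~\ref{thm:lp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}(a)]
Apply Theorem~\ref{thm:coreset} with error $\min\{\alpha-1,\,0.4\}$, and let $Q$ be the set of all convex combinations of the form described there. It consists of $(nk)^{O(1)}$ rational points. The constant $C$ depends only on $\alpha$, and is the same for all $\alpha\ge\sqrt2$.

For each pairwise distance $\tau$ in $P\cup Q$ such that $G_\tau(P)$ has at most $Ak$ components, apply Lemma~\ref{lem:dw} to $G_\tau(P\cup Q)$. Return the tree for the smallest $\tau$ that needs at most $k$ Steiner points. One of the threshold graphs equals $G_{\alpha\lambda^*}(P\cup Q)$. It passes both tests, by Lemma~\ref{lem:components} and Theorem~\ref{thm:coreset}, so the output is an $\alpha$-approximation.

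For $\alpha=\sqrt2+\varepsilon$, Lemma~\ref{lem:packing} gives $A(d,\alpha)<1+2/(\alpha^2-2)<1+1/\varepsilon$. So we may take $A=\lceil1/\varepsilon\rceil$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
All three lower bounds come from one reduction from \textsc{Set Cover}. Each element becomes a connected chain of terminals. Each set becomes a place where the chains of its elements enter a common ball while staying well separated.

\subsection{Drawing a set system}
Fix an integer $q\ge3$, and write $|\cdot|$ for the Euclidean norm on $\R^q$. An \emph{$\alpha$-fan} of size $a$ and radius $r\ge1$ in $(\R^d,\norm\cdot)$ consists of
\begin{itemize}
\item rational points $x_1,\dots,x_a\in\R^d$ of norm at most $r$,
\item nonzero rational vectors $w_1,\dots,w_a\in\R^q$ with distinct directions and $|w_i|\le1$, and
\item an injective linear map $J:\R^q\to\R^d$ with rational entries,
\end{itemize}
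such that
\begin{equation}\label{eq:fan}
\norm{(x_i+sJw_i)-(x_j+tJw_j)}>\alpha r\qquad\text{for all }i\ne j\text{ and }s,t\ge0 .
\end{equation}
Its \emph{scale} is the least integer $B\ge r$ such that the $w_i$ have a common denominator at most $B$, and $|z|/B\le\norm{Jz}\le B|z|$ for all $z$.

\begin{lemma}\label{lem:reduction}
Let $1\le\alpha\le2$. Suppose that we are given an $\alpha$-fan of size $a$, radius $r$ and scale $B$, a family $\mathcal S$ of sets of size at most $a-1$ with nonempty union $U$, and an integer $g\ge1$. In time polynomial in $B$, $g$ and the input size, one can construct a set $P$ with the following properties.
\begin{enumerate}
\item[(i)] If $k$ members of $\mathcal S$ cover $U$, then $P$ has a Steiner tree with at most $k$ Steiner points and bottleneck at most $r$.
\item[(ii)] From any Steiner tree on $P$ with at most $g$ Steiner points and bottleneck at most $\alpha r$, one can compute in polynomial time a cover of $U$ by at most $g$ members of $\mathcal S$.
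\end{enumerate}
\end{lemma}
\begin{proof}
Add a new element $0$ to $U$ and to every set. For each set $S$, give its elements distinct indices $i(e,S)\in\{1,\dots,a\}$.

We first draw the incidence graph in $\R^q$. Place a \emph{center} $c_S$ for each set at the points $(3,0,\dots,0)$, $(6,0,\dots,0)$, and so on. Place a \emph{hub} $h_e$ for each element at $(-3,0,\dots,0)$, $(-6,0,\dots,0)$, and so on. For $e\in S$, the \emph{spoke} of $(e,S)$ is the segment from $c_S$ to the \emph{tip} $c_S+w_{i(e,S)}$. Spokes meet only at common centers and contain no hubs.

Process the pairs $(e,S)$ one by one, and join the tip to $h_e$ by a \emph{tail}, which consists of two segments meeting at a point $z$. We choose $z$ outside the affine hull of $\{y\}\cup\sigma$, for each of the two ends $y$ of the tail and each $\sigma$ that is a hub, a spoke, or a segment of an earlier tail. These are polynomially many flats of dimension at most two. Each contains at most $M^2$ points of the grid $\{1,\dots,M\}^q$. As $q\ge3$, we can find $z$ in this grid for a polynomially large $M$.

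By this choice, the segment from $y$ to $z$ meets $\sigma$ in no point other than $y$. In particular, a tail contains no tip or hub other than its own ends. We say that the spoke and the tail of $(e,S)$ \emph{belong} to $e$. It follows that two segments belonging to different elements are disjoint, unless they are spokes with the same center.

All endpoints have coordinates of polynomial magnitude with a common denominator at most $B$. The squared distance between two segments is the minimum of a convex quadratic function on $[0,1]^2$. By Cramer's rule, it is a rational number with a polynomially bounded denominator. So we can scale the drawing by a polynomially large integer, after which the images under $J$ of any two disjoint segments are more than $(g+1)\alpha r+2r$ apart.

On each scaled segment, choose polynomially many equally spaced points, including the endpoints, so that consecutive images under $J$ are at distance at most $1$. A chosen point $y$ on a tail gives the terminal $Jy$. A chosen point $y$ on the spoke of $(e,S)$ gives the terminal $Jy+x_{i(e,S)}$. Let $P_e$ be the set of terminals from the segments belonging to $e$, and let $P=\bigcup_eP_e$. The construction has three properties.
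\begin{itemize}
\item Each graph $G_r(P_e)$ is connected. Indeed, all tails of $e$ meet at its hub, and the two terminals given by a tip are at distance at most $r$.
\item Terminals from disjoint segments are more than $(g+1)\alpha r$ apart. In particular, a terminal comes from the spokes of at most one set.
\item Terminals from different spokes with the same center are more than $\alpha r$ apart, by~\eqref{eq:fan}.
\end{itemize}

For (i), put a Steiner point at the image under $J$ of the scaled center of each set $S$ in the cover. It is within distance $r$ of $P_e$ for every $e\in S$. Every set contains $0$, so these points connect all of $P$.

For (ii), note that no edge of the given tree joins two different sets $P_e$. Consider a component of the subgraph induced by the Steiner points, and call it \emph{useful} if it has neighbors in at least two sets $P_e$. Since the tree is connected, every $P_e$ contains a neighbor of a useful component.

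Any two neighbors of a useful component are within distance $(g+1)\alpha r$. So two neighbors that belong to different elements come from spokes of the same set. Fix two such neighbors, with set $S$. Every other neighbor belongs to a different element than at least one of these two, and hence also comes from a spoke of $S$. Thus $S$ contains all elements adjacent to the component. Taking one such set for each of the at most $g$ useful components gives a cover.
\end{proof}

\subsection{Applying the reduction}
We use two known lower bounds.

\begin{fact}[\cite{IPZ,JS}]\label{fact:eth}
Assuming ETH, there is $c_0>0$ such that \textsc{Vertex Cover} on graphs with maximum degree three and $N$ edges cannot be solved in $O(2^{c_0N})$ time.
\end{fact}

\begin{fact}[\cite{KLM}]\label{fact:klm}
Let $g$ be a computable function. Unless $\mathsf{FPT}=\mathsf{W[1]}$, no FPT algorithm, given $k$ and a \textsc{Set Cover} instance that has a cover of size $k$, always finds a cover of size at most $g(k)$.
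\end{fact}

\begin{lemma}\label{lem:eth}
Let $c=c_0/7$, and suppose that a fixed space $(\R^d,\norm\cdot)$ contains an $\alpha$-fan of size $a\ge4$, where $1\le\alpha\le2$. Unless ETH fails, BST in this space has no $\alpha$-approximation algorithm with running time $2^{cak}n^{O(1)}$.
\end{lemma}
\begin{proof}
Let $h=\lfloor(a-1)/3\rfloor$, so that $h\ge1$ and $a\le6h$. Take a \textsc{Vertex Cover} instance with maximum degree three, $N$ edges, and budget $b$, where $1\le b\le N$. Add fewer than $h$ isolated edges, raising the budget by one for each, so that the new budget equals $hk$ for an integer $k$.

Let $U$ be the set of edges. For every set of at most $h$ vertices, put the set of their incident edges into $\mathcal S$. This family has polynomial size, because $h$ is fixed, and its sets have at most $3h\le a-1$ elements. It contains a cover of size at most $k$ if and only if the \textsc{Vertex Cover} instance is positive.

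Apply Lemma~\ref{lem:reduction} with $g=k$, run the approximation algorithm, and check whether its output yields a cover of size at most $k$. By (i) and (ii), this decides the instance. Since $ak\le6hk\le6(N+h)$, the running time is $2^{6c_0N/7}N^{O(1)}$, contradicting Fact~\ref{fact:eth}.
\end{proof}

It remains to construct fans. In the first and third proofs below, we take $q=3$ and $w_i=(1,i,0)/(a+1)$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:norm}]
Let $\alpha<\kappa(X)$, and let $a\ge4$ be arbitrary. The unit ball contains points $x_1,\dots,x_a$ with pairwise distances greater than $\alpha$. After a small perturbation they are rational, and they lie in $\R^d$ for some $d\ge a^2+3$.

For each $i<j$, the Hahn--Banach theorem and another small perturbation give a rational linear functional $f_{ij}$ on $\R^d$, of norm at most $1$, with $f_{ij}(x_i-x_j)>\alpha$. The common kernel of these functionals is a rational subspace of dimension at least three. Let $J$ be an injective rational linear map from $\R^3$ into it. Applying $f_{ij}$ shows that~\eqref{eq:fan} holds with $r=1$.

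Thus $X$ contains $\alpha$-fans of every size. By Lemma~\ref{lem:eth}, ETH rules out the running time $2^{cak}(nd)^{O(1)}$ for every $a$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:euclid}]
Let $a=A(d,\alpha)$. The regular tetrahedron shows that $a\ge4$. Take $a$ points in the unit ball with pairwise distances greater than $\alpha$. None of them is the origin, as $\alpha>1$.

Normalizing the points preserves their separation. Indeed, for unit vectors $x$ and $y$, the function $\norm{sx-ty}$ is convex on $[0,1]^2$ and is at most $1$ at the three corners other than $(1,1)$. So if it exceeds $\alpha$ anywhere, it does so at $(1,1)$. Rational points are dense on the sphere, so we obtain rational unit vectors $x_1,\dots,x_a$ with pairwise distances greater than $\alpha$.

Take $q=d$, $r=1$ and $w_i=x_i$, and let $J$ be the identity. For $s,t\ge1$ we have
\[
\norm{sx_i-tx_j}^2=(s-t)^2+st\norm{x_i-x_j}^2>\alpha^2,
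\]
which is~\eqref{eq:fan}. Lemma~\ref{lem:eth} now gives part (b).

For the last claim, let $\alpha=\sqrt2+\varepsilon$ with $0<\varepsilon<1/6$, and let $m=\lceil1/(2\varepsilon)\rceil\ge4$. The regular simplex inscribed in the unit sphere of $\R^{m-1}$ has squared edge length $2+2/(m-1)>2+4\varepsilon>\alpha^2$. Hence $A(m-1,\alpha)\ge1/(2\varepsilon)$ and $\alpha<\sqrt{8/3}$, so part (b) applies in dimension $m-1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lp}]
Given a \textsc{Set Cover} instance with universe $U$, let $a=|U|+1$. We choose points with pairwise distances greater than $\alpha r$ as follows.

If $p<2$, let $x_1,\dots,x_a$ be the standard unit vectors and let $r=1$. Their pairwise distances are $2^{1/p}=\kappa_p$.

If $p\ge2$, take a Sylvester--Hadamard matrix of order $M$, where $a\le M<2a$. Delete its all-ones column, and let $x_1,\dots,x_a$ be distinct rows. They have norm $r=(M-1)^{1/p}$, and any two differ in exactly $M/2$ coordinates. For finite $p$, their pairwise distances are $2(M/2)^{1/p}>\kappa_pr$, which also covers the case $p=2$ and $\alpha=\sqrt2$. For $p=\infty$, we have $r=1$ and the distances are $2$.

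Let $J$ map $\R^3$ onto three new coordinates. Deleting coordinates does not increase the $\ell_p$ norm, so~\eqref{eq:fan} holds. This fan has polynomial scale and can be computed in polynomial time.

Apply Lemma~\ref{lem:reduction} with the integer $g(k)$. If there is a cover of size $k$, then $\lambda^*\le r$. A Steiner tree with at most $g(k)$ Steiner points and bottleneck at most $\alpha\lambda^*$ therefore yields a cover of size at most $g(k)$. Finding such a tree in FPT time would contradict Fact~\ref{fact:klm}.
\end{proof}

\end{document}
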